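# The sharp modulus of continuity for random $G$-expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nutz's random $G$-expectation $\mathcal E_t$ is defined on a completion of the bounded uniformly continuous functions. He left open whether it maps this space into itself, as the identity $\mathcal E_s\circ\mathcal E_t=\mathcal E_s$ requires. Consider bounded, convex, uniformly elliptic volatility sets with uniform interior and with modulus of continuity $\rho$ in the path. We prove that the answer is yes if $\int_0^1 r\rho(r)^{-4}dr=\infty$. If the integral converges and $\rho(r)^2/r$ is nonincreasing, we give a one-dimensional counterexample. Thus Hölder exponent $1/2$ suffices and no smaller exponent does. The same test decides uniqueness in law for uniformly elliptic path-dependent SDEs.

## 1. Introduction

### 1.1 The problem

Let $\Omega=\{\omega\in C([0,T];\mathbb R^d):\omega_0=0\}$, with canonical process $B$ and $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. Let $\mathrm{UC}_t$ be the space of bounded functions that are uniformly continuous for $\|\cdot\|_t$. Matrices carry the Frobenius norm, $\mathbb S^d$ is the space of symmetric matrices, and $d_H$ is the Hausdorff distance. For $C\subset\mathbb S^d$, $\operatorname{Int}^\delta C$ is the set of centres of open $\delta$-balls contained in $C$.

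Let $D_s(\omega)$ be a progressively measurable family of closed sets of nonnegative matrices. Following Nutz [N, Definition 3.1, Lemma 4.2], let $\mathcal P(t,\omega)$ be the set of laws of processes
$$X=\omega\ \text{ on }[0,t],\qquad X_s=\omega_t+\int_t^s\alpha_u^{1/2}\,dW_u\quad(s\ge t).$$
Here $\alpha$ is positive definite and progressive for the filtration of the Brownian motion $W$, and for some $\delta>0$ we have $\alpha_s\in\operatorname{Int}^\delta D_s(X)$ a.e. The random $G$-expectation is
$$\mathcal E_t(\xi)(\omega)=\sup_{P\in\mathcal P(t,\omega)}E^P[\xi],\qquad \xi\in \mathrm{UC}_T .$$
Put $\mathcal P=\mathcal P(0,0)$. For $1\le p<\infty$, let $\mathbb L^p_t$ be the completion of $\mathrm{UC}_t$ under the norm $\sup_{P\in\mathcal P}\|\cdot\|_{L^p(P)}$.

Nutz's standing assumption is that all $\mathcal P(t,\omega)$ are nonempty and that $D$ is uniformly continuous in the sense of [N, Definition 3.2]. The latter holds if for each $\delta>0$ there is $\epsilon>0$ such that
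$$\|\omega-\omega'\|_s\le\epsilon\ \Longrightarrow\ \operatorname{Int}^\delta D_s(\omega)\subset\operatorname{Int}^\epsilon D_s(\omega').\tag{1}$$
Under this assumption he shows that $\mathcal E_t(\xi)$ is lower semicontinuous, and his main theorem [N, Theorem 4.5] gives
$$\mathcal E_s(\xi)(\omega)=\sup_{P\in\mathcal P(s,\omega)}E^P[\mathcal E_t(\xi)],\qquad s\le t.\tag{2}$$
Moreover, $\mathcal E_t$ is $1$-Lipschitz for the above norm, so it extends to $\mathbb L^p_T$ [N, Lemma 5.1]. The extension satisfies an essential-supremum form of (2) [N, Theorem 5.4]. Nutz notes that writing this as $\mathcal E_s\circ\mathcal E_t=\mathcal E_s$ is an abuse of notation, because it is not known whether $\mathcal E_t$ maps $\mathbb L^1_T$ into itself.

### 1.2 Previous results

Let $\mathcal Q(t,\omega)$ be the set of all laws under which $B=\omega$ on $[0,t]$ and, after $t$, $B$ is a local martingale with $d\langle B\rangle_s=a_s\,ds$ and $a_s\in D_s(B)$ a.e. Put
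$$\overline{\mathcal E}_t(\xi)(\omega)=\sup_{Q\in\mathcal Q(t,\omega)}E^Q[\xi].$$
To my knowledge, the best results for general path dependence are the following.

* Nutz and van Handel [NvH] proved time consistency of $\overline{\mathcal E}$ for measurable $D$. Their domain is the cone of upper semianalytic functions. It is not a linear space, and their result gives no continuity.
* Criens and Niemann [CN] proved upper semicontinuity of $\overline{\mathcal E}_t(\xi)$ for continuous convex data, and continuity under local Lipschitz conditions. See also [N2] for controlled Lipschitz SDEs. These results do not need ellipticity.
* In the case without uncertainty, $D=\{a\}$, Kulik and Scheutzow [KS] proved uniqueness in law and the Feller property for delay equations whose diffusion coefficient is nondegenerate and Hölder of order $\beta>1/2$.

Both [CN] and [KS] also allow drifts and unbounded coefficients, which we do not consider.

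### 1.3 New results

A *modulus* is a concave increasing bijection $\rho$ of $[0,\infty)$. We use three conditions. None of them involves continuity in time.

**(H$_\rho$)** The sets $D_s(\omega)$ are nonempty, compact and convex. There are $0<\lambda\le\Lambda$ such that all their elements satisfy $\lambda I\le A\le\Lambda I$. Moreover,
$$d_H(D_s(\omega),D_s(\omega'))\le\rho(\|\omega-\omega'\|_s).$$

**(I)** There is $\kappa>0$ such that every $D_s(\omega)$ contains a ball of radius $\kappa$.

**(O)** $\displaystyle\int_0^1\frac{r\,dr}{\rho(r)^4}=\infty$.

**Theorem 1.** *Assume* (H$_\rho$) *and* (O)*, and let $\xi\in\mathrm{UC}_T$.*

*(a) We have $\overline{\mathcal E}_t(\xi)\in\mathrm{UC}_t$, with a modulus of continuity independent of $t$. If $\rho(r)=L\sqrt r$ and $\xi$ is Hölder, then $\overline{\mathcal E}_t(\xi)$ is Hölder.*

*(b) If* (I) *holds, then Nutz's standing assumption holds and $\mathcal E_t(\xi)=\overline{\mathcal E}_t(\xi)$ everywhere. For all $1\le p<\infty$ and $s\le t$,*
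$$\mathcal E_t(\mathbb L^p_T)=\mathbb L^p_t,\qquad \mathcal E_s\circ\mathcal E_t=\mathcal E_s\ \text{ on }\mathbb L^p_T .$$

*(c) If $D=\{a\}$, then each $\mathcal Q(t,\omega)$ has exactly one element. That is, $dX_s=a_s(X)^{1/2}dW_s$ is well posed in law.*

**Theorem 2.** *Let $\rho$ be a modulus for which $\rho(r)^2/r$ is nonincreasing and* (O) *fails. Let $d=1$ and $0<t_0<T$. There are a progressive $b$ with values in $[1,2]$, satisfying $|b_s(\omega)-b_s(\omega')|\le\rho(\|\omega-\omega'\|_s)$, and a Lipschitz $\xi:\Omega\to[0,1]$ such that:*

*(a) for $D=\{b\}$, the function $\overline{\mathcal E}_{t_0}(-\xi)$ is discontinuous;*

*(b) for $D=[\frac12,b]$, which satisfies* (H$_\rho$)*,* (I) *and Nutz's standing assumption, we have $\mathcal E_{t_0}(\xi)\ne\overline{\mathcal E}_{t_0}(\xi)$ and $\mathcal E_{t_0}(\xi)\notin\mathbb L^1_T$;*

*(c) for $D=\{b\}$, some $\mathcal Q(t_0,\omega)$ has more than one element.*

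So, among moduli with $\rho^2/r$ nonincreasing, (O) is necessary and sufficient for each part of Theorem 1 to hold for all $D$. For $\rho(r)=r^\beta$ it says $\beta\ge1/2$. For $\rho(r)\sim r^{1/2}\log^\gamma(1/r)$ it says $\gamma\le1/4$.

In particular, Nutz's question has a negative answer under his own assumptions. In the bounded elliptic setting, the Lipschitz condition of [CN] is replaced by the optimal one. The exponent in [KS] can be taken equal to $1/2$ and cannot be lowered. By contrast, every positive exponent gives uniqueness in law for elliptic Markov diffusions [SV] and for the nondegenerate stochastic heat equation [H].

Theorem 1 rests on a stability estimate. An **$\eta$-solution from $(t,\omega)$** is a continuous process $X$ on some filtered probability space that equals $\omega$ on $[0,t]$ and is a martingale afterwards, with
$$d\langle X\rangle_s=a_s\,ds,\qquad \operatorname{dist}(a_s,D_s(X))\le\eta\quad\text{a.e.}$$
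Thus $\mathcal Q(t,\omega)$ is the set of laws of $0$-solutions. Put
$$\psi(v)=\frac{\rho^{-1}(v)^2}{v^4},\qquad\bar\psi=\psi\wedge1,\qquad J(\eta,v)=\int_\eta^v\bar\psi(w)\frac{dw}w .$$

**Theorem 3.** *Assume* (H$_\rho$)*. There are $c,\eta_0>0$, depending only on $\lambda$ and $\Lambda$, with the following property. If $0<\eta\le v\le\eta_0$, the law of any $\eta$-solution $X$ from $(t,\omega)$ can be coupled with the law of a $0$-solution $Y$ from $(t,\omega)$ so that*
$$\Pr\big(\|X-Y\|_T>4\rho^{-1}(v)\big)\le e^{T+1-cJ(\eta,v)}.$$

The proof starts from the generalized coupling method of [HMS, KS]: one tracks $X$ by adding a drift, and removes the drift by Girsanov's theorem. At exponent $1/2$ the bound on the resulting error no longer tends to zero. The new point is that the part of the law of $X$ that is left uncoupled is again close to an approximate solution. We can therefore repeat the construction at successively coarser scales.

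The proof of Theorem 2 amplifies an arbitrarily small change of volatility through all scales. To correct the errors made on the way, it uses the relaying protocol of Ling and Scarlett [LS].

## 2. Preliminaries

Filtrations satisfy the usual conditions. In Sections 2–4 we assume (H$_\rho$).

By Fubini's theorem,
$$\int_0^{\rho(1)}\psi(v)\frac{dv}v=\frac12\int_0^1r\big(\rho(r)^{-4}-\rho(1)^{-4}\big)dr .$$
The functions $v^4\psi(v)$ and $v^4\bar\psi(v)$ are increasing. So the integrals of $\psi$ and $\bar\psi$ against $dv/v$ are comparable to their sums along geometric sequences. Truncating the terms of a positive series at $1$ does not affect convergence. Hence, for any $v>0$,
$$\text{(O)}\iff\sum_{k\geq 0}\psi(8^{-k}v)=\infty\iff J(0+,v)=\infty.\tag{3}$$

If $A\ge0$ and $A'\ge\lambda I$, then
$$|A^{1/2}-A'^{1/2}|\le\lambda^{-1/2}|A-A'|.\tag{4}$$
To see this, put $S=A^{1/2}-A'^{1/2}$ and take the inner product of $A-A'=A^{1/2}S+SA'^{1/2}$ with $S$.

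An $\eta$-solution with $\eta\le\lambda/2$ satisfies $dX=a^{1/2}dW$ for the Brownian motion $W=\int a^{-1/2}dX$. Let $\Pi(C,A)$ be the point of a compact convex set $C$ nearest to $A$. It is jointly continuous in $(C,A)$, so the projections used below are progressive.

**Lemma 4.** *Suppose a filtered space carries a Brownian motion $W$, a stopping time $\theta\in[t,T]$, a continuous adapted process $X$ and a progressive $\mathbb S^d$-valued process $a$. Let $F:\mathbb R^d\to\mathbb R^d$ be bounded and Lipschitz, and let $\delta>0$. There are a continuous adapted $Y$, equal to $X$ on $[0,\theta]$, and a progressive $\tilde a$ with $\lambda I\le\tilde a\le\Lambda I$, such that on $(\theta,T]$*
$$dY=\tilde a^{1/2}dW+F(X-Y)\,ds,$$
$$\operatorname{dist}(\tilde a_s,D_s(Y))\le\delta,\qquad|\tilde a_s-a_s|\le\operatorname{dist}(a_s,D_s(Y))+\delta .$$

*Proof.* Put $\pi_0=\theta$. Given $Y$ up to $\pi_i$, set $\tilde a_s=\Pi(D_s(Y_{\cdot\wedge\pi_i}),a_s)$. The equation for $Y$ then has a given diffusion coefficient and a Lipschitz drift. Solve it until
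$$\pi_{i+1}=T\wedge\inf\{s>\pi_i:|Y_s-Y_{\pi_i}|=\rho^{-1}(\delta)\}.$$
The coefficients are bounded, so $Y$ has a limit at $\sup_i\pi_i$. Hence $\pi_i=T$ eventually. Both inequalities follow from $d_H(D_s(Y_{\cdot\wedge\pi_i}),D_s(Y))\le\delta$ on $(\pi_i,\pi_{i+1}]$. ∎

Taking $F=0$ shows that $\delta$-solutions exist for every $\delta>0$, even in a Brownian filtration.

**Lemma 5.** *Let $P_n$ be the law of an $\eta_n$-solution from $(t,\omega^n)$, where $\eta_n\to0$ and $\omega^n\to\omega$. Then $(P_n)$ is tight and its limit points lie in $\mathcal Q(t,\omega)$. In particular, $\mathcal Q(t,\omega)$ is nonempty and compact.*

*Proof.* The covariance densities are uniformly bounded. This gives tightness and uniform bounds on all moments of $\|B\|_T$. So under a limit point $P$, the process $B$ equals $\omega$ on $[0,t]$ and is a martingale afterwards.

For $\Gamma\in\mathbb S^d$ let $h_s(\omega)=\max_{A\in D_s(\omega)}\operatorname{tr}(\Gamma A)$. This is bounded and continuous in $\omega$. The process
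$$B_s^\top\Gamma B_s-\int_t^s\big(h_u(B)+\eta_n|\Gamma|\big)du$$
is a $P_n$-supermartingale. Testing against nonnegative bounded continuous functions of the past shows that, with $\eta_n$ replaced by $0$, it is a $P$-supermartingale. Thus $\operatorname{tr}(\Gamma\,d\langle B\rangle_s)\le h_s(B)\,ds$ under $P$. Letting $\Gamma$ range over a countable dense set shows that $\langle B\rangle$ is absolutely continuous with density in $D_s(B)$. ∎

## 3. Proof of Theorem 3

Fix $(t,\omega)$. Call $(X,\theta)$ a **$(\delta,\eta)$-pair** if $X$ is an $\eta$-solution from $(t,\omega)$, $\theta\in[t,T]$ is a stopping time, and $\operatorname{dist}(a_s,D_s(X))\le\delta$ a.e. on $[t,\theta]$. Let $\phi(s)=e^{-s}\mathbf 1_{\{s<T\}}$.

**Lemma 6.** *There are $K\ge4$, $c_0\in(0,1]$ and $\eta_0\in(0,\lambda/(2K)]$, depending only on $\lambda$ and $\Lambda$, with the following property. Let $0<\delta\le\eta\le\eta_0$ and let $(X,\theta)$ be a $(\delta,\eta)$-pair. On an extension of the probability space there is a $(\delta,K\eta)$-pair $(X',\theta')$, relative to a new filtration, such that*
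$$\|X'-X\|_T\le3\rho^{-1}(\eta),\qquad E\phi(\theta')\le e^{-c_0\bar\psi(\eta)}E\phi(\theta).$$

*Proof.* Let $(\Xi,(\mathcal G_s),P)$ be the underlying space and write $dX=a^{1/2}dW$. Put
$$r=\rho^{-1}(\eta),\qquad\gamma=3\eta/\sqrt\lambda,\qquad g(x)=(1-|x|^2)^{-1}\quad(|x|<1).$$
We take $\eta_0$ small enough that $\eta\le\lambda/2$ and $\gamma<1$.

*Step 1: tracking.* Choose a bounded Lipschitz $F$ with
$$F(rx)=4\gamma^2r^{-1}g(x)\,x\qquad\text{for }|x|^2\le1-\gamma .$$
Let $Y$ and $\tilde a$ be given by Lemma 4. Define
$$x_s=\frac{X_s-Y_s}{r},\qquad u_s=\mathbf 1_{\{s>\theta\}}\tilde a_s^{-1/2}F(X_s-Y_s),\qquad dZ=-Z\,u\cdot dW,\quad Z_t=1,$$
$$\zeta=T\wedge\inf\{s\ge\theta:\ |x_s|^2=1-\gamma\ \text{ or }\ |Z_s-1|=\tfrac12\}.$$
On $(\theta,\zeta]$ we have $\|X-Y\|_s\le r$, and so $|\tilde a-a|\le\eta+\rho(r)+\delta\le3\eta$. Put $\Gamma=a^{1/2}-\tilde a^{1/2}$. By (4) and $g(x_s)\le1/\gamma$, on this interval
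$$|\Gamma|\le\gamma,\qquad|u|\le\frac{4\gamma^2g(x)}{r\sqrt\lambda}\le\frac{4\gamma}{r\sqrt\lambda}.\tag{5}$$

*Step 2: duration of the tracking.* We have
$$\nabla (g^2)=4g^3x,\qquad \nabla^2(g^2)=4g^3I+24g^4xx^\top,\qquad g|x|^2=g-1.$$
Since $dx=r^{-1}(\Gamma\,dW-F(rx)\,ds)$, the drift of $g(x_s)^2$ on $(\theta,\zeta]$ is at most
$$\frac{\gamma^2}{r^2}\big(2g^3+12g^4|x|^2-16g^4|x|^2\big)=\frac{\gamma^2}{r^2}(6g^3-4g^4)\le\frac{\gamma^2}{r^2}(4-g^2).$$
The last step uses $g\ge1$ and $7g^3-4g^4\le4$.

Let $\tau=c_1\bar\psi(\eta)$, with $c_1\in(0,1]$ to be chosen, and let $\zeta'=\zeta\wedge(\theta+\tau)$. Write $E_\theta$ and $P_\theta$ for conditioning on $\mathcal G_\theta$. Itô's formula gives
$$\gamma^2E_\theta\,g(x_{\zeta'})^2+\frac{\gamma^4}{r^2}E_\theta\int_\theta^{\zeta'}g(x_s)^2ds\ \le\ \gamma^2+\frac{4\gamma^4\tau}{r^2}\ \le\ \frac{9\eta_0^2}\lambda+\frac{324c_1}{\lambda^2}=:q .$$
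Hence $P_\theta(g(x_{\zeta'})=1/\gamma)\le q$. By (5) and $Z\le3/2$, we also get $E_\theta(Z_{\zeta'}-1)^2\le36q/\lambda$. So $P_\theta(|Z_{\zeta'}-1|=\frac12)\le144q/\lambda$. Choose $\eta_0$ and $c_1$ so that $(1+144/\lambda)q\le\frac12$. Then
$$P_\theta(S)\ge\tfrac12,\qquad\text{where }S=\{\zeta\ge(\theta+\tau)\wedge T\}.\tag{6}$$

*Step 3: splitting.* Put $\Delta_s=(X-Y)_{s\wedge\zeta}$ and
$$Z^+=Z_{\cdot\wedge\zeta},\qquad Z^-=2-Z^+,\qquad P^\pm=Z_T^\pm P,$$
$$X^+=X-\Delta,\qquad X^-=X+\frac{Z^+}{Z^-}\Delta .$$
Both densities lie in $[\frac12,\frac32]$, so $\|X^\pm-X\|_T\le3r$. Also $X^\pm=X$ on $[0,\theta]$.

The process $X^+$ equals $Y$ up to $\zeta$ and has the increments of $X$ afterwards. On $(\theta,\zeta]$ we have $dY=\tilde a^{1/2}(dW+u\,ds)$. By Girsanov's theorem, $X^+$ is a $P^+$-martingale. Next,
$$Z^+X^++Z^-X^-=2X .$$
So $Z^-X^-$ is a $P$-martingale, which means that $X^-$ is a $P^-$-martingale.

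Outside $(\theta,\zeta]$, both $X^\pm$ have diffusion coefficient $a^{1/2}$. On $(\theta,\zeta]$, that of $X^+$ is $a^{1/2}-\Gamma$. By Itô's formula, that of $X^-$ is
$$a^{1/2}+\frac{Z^+}{Z^-}\Gamma-\frac{2Z^+}{(Z^-)^2}\Delta u^\top .$$
By (5), each differs from $a^{1/2}$ by at most $\gamma(3+48/\sqrt\lambda)$. So the covariance densities of $X^\pm$ differ from $a$ by at most $C(\lambda,\Lambda)\eta$. In addition,
$$d_H(D_s(X^\pm),D_s(X))\le\rho(3r)\le3\eta.$$
Put $K=C(\lambda,\Lambda)+4$, and decrease $\eta_0$ so that $K\eta_0\le\lambda/2$. Then $(X^+,\zeta)$ under $P^+$ and $(X^-,\theta)$ under $P^-$ are $(\delta,K\eta)$-pairs.

*Step 4: gluing.* Give $\Xi\times\{+,-\}$ the measure equal to $\frac12P^\pm$ on $\Xi\times\{\pm\}$. Its first marginal is $P$, so this is an extension of the original space. Use the filtration generated by $(\mathcal G_s)$ and the sign, with the sign known from the start. Let $(X',\theta')$ be $(X^+,\zeta)$ or $(X^-,\theta)$ according to the sign. This is a $(\delta,K\eta)$-pair. (The process $X$ need not be a martingale in the new filtration, but its law is unchanged.)

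The function $\phi$ is nonincreasing, and $\phi(\zeta)\le e^{-\tau}\phi(\theta)$ on $S$. By (6),
$$E[\phi(\theta)-\phi(\theta')]=\tfrac12E^P\big[Z_T^+(\phi(\theta)-\phi(\zeta))\big]\ge\frac{1-e^{-\tau}}8E\phi(\theta)\ge\frac\tau{16}E\phi(\theta).$$
Take $c_0=c_1/16$. ∎

*Proof of Theorem 3.* Fix $\delta\in(0,\eta]$, and let $n\ge1$ be minimal with $K^n\eta>v$. Apply Lemma 6 $n$ times, starting from $(X,t)$. We obtain a $(\delta,K^n\eta)$-pair $(X^n,\theta_n)$ on an extension of the original space. By convexity of $\rho^{-1}$ and $K\ge4$,
$$\|X^n-X\|_T\le3\sum_{k<n}\rho^{-1}(K^k\eta)\le4\rho^{-1}(v).$$
Also
$$\Pr(\theta_n<T)\le e^TE\phi(\theta_n)\le\exp\Big(T-c_0\sum_{k<n}\bar\psi(K^k\eta)\Big).$$
We have $\bar\psi\le1$, and $\bar\psi(w)\le K^4\bar\psi(w')$ for $w'/K\le w\le w'$. Therefore
$$J(\eta,v)\le\Big(1+K^4\sum_{k<n}\bar\psi(K^k\eta)\Big)\log K .$$
So $\Pr(\theta_n<T)\le e^{T+1-cJ(\eta,v)}$ with $c=c_0/(K^4\log K)$.

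Since $K^n\eta\le\lambda/2$, the last filtration carries a Brownian motion. Lemma 4 with $F=0$ gives a $\delta$-solution $Y^\delta$ that equals $X^n$ up to $\theta_n$. The pair $(X,Y^\delta)$ satisfies the asserted bound.

Let $\delta\to0$. By Lemma 5 the joint laws are tight, and the second marginal of any limit point lies in $\mathcal Q(t,\omega)$. The bound passes to the limit because $\{(x,y):\|x-y\|_T>4\rho^{-1}(v)\}$ is open. ∎

## 4. Proof of Theorem 1

Let $m_\xi$ be a modulus of continuity of $\xi$. By Theorem 3, every $\eta$-solution from $(t,\omega)$ with $0<\eta\le\eta_0$ satisfies
$$E\xi(X)\le\overline{\mathcal E}_t(\xi)(\omega)+e(\eta),\tag{7}$$
where
$$e(\eta)=\inf_{\eta\le v\le\eta_0}\Big\{m_\xi(4\rho^{-1}(v))+2\|\xi\|_\infty e^{T+1-cJ(\eta,v)}\Big\}.$$
By (3), $e(\eta)\to0$ as $\eta\to0$. The function $e$ depends on $D$ only through $\lambda$, $\Lambda$ and $\rho$.

**Part (a).** Let $h=\|\omega-\omega'\|_t$, and let $X$ be a $0$-solution from $(t,\omega')$. Then $X+(\omega-\omega')_{\cdot\wedge t}$ is a $\rho(h)$-solution from $(t,\omega)$. By (7) and symmetry, for small $h>0$,
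$$|\overline{\mathcal E}_t(\xi)(\omega)-\overline{\mathcal E}_t(\xi)(\omega')|\le m_\xi(h)+e(\rho(h)).$$
If $\rho(r)=L\sqrt r$, then $J(\eta,v)=(L^{-4}\wedge1)\log(v/\eta)$. The choice $v=\sqrt\eta$ gives the Hölder statement.

**Part (c).** Existence follows from Lemma 5. For uniqueness, put
$$a^n_{ij}(s,\omega)=\inf_{\omega'}\big\{a_{ij}(s,\omega')+n\|\omega-\omega'\|_s\big\}.$$
The infimum may be taken over a countable dense set, so $a^n$ is progressive. Its entries are Lipschitz in $\omega$, have modulus $\rho$, and converge uniformly to those of $a$. For large $n$, the family $\{a^n\}$ therefore satisfies (H$_{d\rho}$) with constants $\lambda/2$ and $2\Lambda$.

By (4) and Itô's uniqueness theorem, $\{a^n\}$ has a unique solution law $Q_n$ from $(t,\omega)$. Any $Q\in\mathcal Q(t,\omega)$ is the law of a $\|a^n-a\|_\infty$-solution for $\{a^n\}$. Applying (7) to $\pm\xi$ gives $E^Q\xi=\lim_nE^{Q_n}\xi$ for all $\xi\in\mathrm{UC}_T$. This determines $Q$.

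For part (b) we need a version of the usual approximation of weak controls by strong ones.

**Lemma 7.** *Let $\delta>0$. Every $Q\in\mathcal Q(t,\omega)$ is a weak limit of laws of $\delta$-solutions $dY=\alpha^{1/2}dW$ with $\alpha$ progressive for the filtration of $W$.*

*Proof.* We may assume $t<T$. Let $X$ have law $Q$, with $dX=a^{1/2}dW$. Approximate $a$ in $L^2(ds\times P)$ by adapted step processes
$$a^n=\sum_{i\ge1}A_i\mathbf 1_{(t_i,t_{i+1}]},\qquad\lambda I\le A_i\le\Lambda I .$$
Here the grid $t<t_1<\dots<t_N=T$ depends on $n$, and $t_1\to t$. Let $X^n$ start from $(t,\omega)$ with $dX^n=(a^n)^{1/2}dW$. Then $E\|X^n-X\|_T^2\to0$, and hence
$$E\int_t^T\operatorname{dist}(a^n_s,D_s(X^n))^2ds\to0.\tag{8}$$

Let $W'=(W_s-W_{t_1})_{s\ge t_1}$. Choose independent uniform variables $U_i$ that are functions of $W_{t_1}-W_t$. Define $\hat A_i$ successively, using $U_i$ to sample from the conditional law of $A_i$ given $(W'|_{[t_1,t_i]},A_1,\dots,A_{i-1})$, evaluated at $(W'|_{[t_1,t_i]},\hat A_1,\dots,\hat A_{i-1})$. The increments of $W$ after $t_i$ are independent of the past. So, by induction, $(W',(\hat A_i))$ has the same law as $(W',(A_i))$. We obtain a copy $(\hat a^n,\hat X^n)$ of $(a^n,X^n)$ that is adapted to $W$ and satisfies $d\hat X^n=(\hat a^n)^{1/2}dW$.

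Put $\alpha^n_s=\Pi(D_s(\hat X^n),\hat a^n_s)$, and let $Y^n$ start from $(t,\omega)$ with $dY^n=(\alpha^n)^{1/2}dW$. By (4) and (8), $E\|Y^n-\hat X^n\|_T^2\to0$. The process $Y^n$ satisfies the constraint up to error $\delta$ until $|Y^n-\hat X^n|$ first reaches $\rho^{-1}(\delta)$. If this happens, continue $Y^n$ by Lemma 4 with $F=0$, in the filtration of $W$. The probability of this modification tends to zero. ∎

**Part (b).** Let $C,C'$ be compact and convex with $d_H(C,C')\le\delta/2$. Comparing support functions gives $\operatorname{Int}^\delta C\subset\operatorname{Int}^{\delta/2}C'$. So (1) holds.

The Steiner point $\operatorname{st}(C)$ is Lipschitz for $d_H$ and lies in the relative interior of $C$ [S]. By Blaschke's selection theorem, the compact convex subsets of $\{\lambda I\le A\le\Lambda I\}$ that contain a ball of radius $\kappa$ form a compact family. Hence there is $\kappa'>0$ with $\operatorname{st}(C)\in\operatorname{Int}^{\kappa'}C$ for all such $C$. For $0<\epsilon<1$ put
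$$D^\epsilon=(1-\epsilon)D+\epsilon\operatorname{st}(D).$$
For a constant $C_0$ independent of $\epsilon$, this family has three properties:

1. It satisfies (H$_{C_0\rho}$), with the same $\lambda$ and $\Lambda$.
2. We have $d_H(D^\epsilon,D)\le C_0\epsilon$.
3. Every point within $\epsilon\kappa'/2$ of $D^\epsilon$ lies in $\operatorname{Int}^{\epsilon\kappa'/2}D$.

Let $\overline{\mathcal E}{}^\epsilon$ be the value function for $D^\epsilon$. By property 3 and Lemmas 5 and 7, the sets $\mathcal P(t,\omega)$ are nonempty and $\overline{\mathcal E}{}^\epsilon_t(\xi)\le\mathcal E_t(\xi)$. In particular, Nutz's standing assumption holds.

By property 2, each $0$-solution for $D$ is a $C_0\epsilon$-solution for $D^\epsilon$. Apply (7) to $D^\epsilon$, with $e$ formed from the modulus $C_0\rho$. This gives
$$\mathcal E_t(\xi)\le\overline{\mathcal E}_t(\xi)\le\overline{\mathcal E}{}^\epsilon_t(\xi)+e(C_0\epsilon)\le\mathcal E_t(\xi)+e(C_0\epsilon).$$
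Letting $\epsilon\to0$ yields $\mathcal E_t(\xi)=\overline{\mathcal E}_t(\xi)$.

By (a), $\mathcal E_t$ maps $\mathrm{UC}_T$ into $\mathrm{UC}_t$. It is the identity on $\mathrm{UC}_t$, and (2) now reads $\mathcal E_s\circ\mathcal E_t=\mathcal E_s$ on $\mathrm{UC}_T$. Since the operators are $1$-Lipschitz, these three statements pass to the completions. ∎

## 5. Proof of Theorem 2

We build a coefficient that passes a number $x\in[0,1]$ from fine to coarse scales. To send $x$ at level $k$, it adds $8^{-k}x$ to the variance. It then reads $x$ off the realized variance and sends it again at level $k-1$.

### 5.1 Parameters

Put $\varepsilon_k=8^{-k}$, $n_k=6400\cdot64^k$ and $N_m=(4^m-1)/3$, so that $N_{m+1}-N_m=4^m$. Since $\rho^2/r$ is nonincreasing, $\psi$ is nondecreasing. By (3),
$$\sum_{j\ge1}4^j\psi(3\varepsilon_{N_j})\le4\sum_{k\ge1}\psi(3\varepsilon_k)<\infty .$$
Define
$$\tau_m=10^{14}\sum_{j=1}^m16^{j-m}\psi(3\varepsilon_{N_j}),\qquad L_m=3840\,\tau_m^{-1/2}.$$
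Then
$$\sum_m4^m\tau_m<\infty,\qquad L_m\to\infty,\qquad L_{m+1}\le4L_m,\qquad\tau_m\ge10^{14}\psi(3\varepsilon_k)\ \text{ for }k>N_m.\tag{9}$$

Choose $m_0\ge1$ with $\sum_{m\ge m_0}12\cdot4^m\tau_m\le T-t_0$. For $m\ge m_0$, **stage $m$** is a time interval made of $12\cdot4^m$ left-open **slots** of length $\tau_m$, numbered from $0$. Stage $m+1$ immediately precedes stage $m$, and the stages accumulate at $t_0$.

Let $\mu_\alpha$ be the law of $\sqrt\alpha\,W$ on $[0,t_0]$. Quadratic variation shows that these laws are carried by disjoint Borel sets. By inner regularity there is a compact set $\mathcal K$ with
$$\mu_{3/4}(\mathcal K)\ge\tfrac34,\qquad\mu_\alpha(\mathcal K)=0\quad(\alpha\ne\tfrac34).\tag{10}$$
Let $f(\omega)=\operatorname{dist}(\omega|_{[0,t_0]},\mathcal K)$. A compact set of paths has empty interior, so $\{f>0\}$ is dense in $\Omega$.

### 5.2 The coefficient

The *iterated median* of $3^l$ numbers is the number itself if $l=0$. Otherwise it is the median of the iterated medians of the three consecutive thirds. It is $1$-Lipschitz for the maximum norm. A *block of length $3^l$* is a set $\{n3^l,\dots,(n+1)3^l-1\}$. Let $\nu(j)$ be the largest $l$ such that $4^l$ divides $j$.

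Stage $m$ consists of **transmissions** $e=(j,i)$, with *link* $j\in\{1,\dots,4^m\}$ and index $i\in\{0,\dots,3^m-1\}$. The *level* of $e$ is $k(e)=N_{m+1}+1-j$. Transmission $(j,i)$ takes place in slot number
$$3(p_j+i)+(j\bmod3),\qquad\text{where }p_j=\sum_{j'<j}3^{\nu(j')}.$$
This slot exists, because $\sum_{j\le4^m}3^{\nu(j)}\le\sum_{l\le m}3^l4^{m-l}<4^{m+1}$. Distinct transmissions in one slot have levels differing by at least $3$.

Each transmission has an *input* $x_e$ and a *readout* $y_e$, both functions from $\Omega$ to $[0,1]$. Let $R_e(\omega)$ be $\tau_m^{-1}$ times the sum of the squared increments of $\omega$ over the partition of the slot of $e$ into $n_{k(e)}$ equal parts. With $\chi(u)=1\wedge(3u-1)^+$, set
$$y_e=\chi\bigg(\varepsilon_{k(e)}^{-1}\Big(R_e-1-\sum_{\substack{e'\text{ in the slot of }e\\k(e')<k(e)}}\varepsilon_{k(e')}x_{e'}\Big)\bigg).\tag{11}$$
The inputs, and the *output* $z_m$ of the stage, are defined as follows. The first two rules are the protocol of [LS].

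* $x_{(j+1,i)}$ is the iterated median of the $y_{(j,i')}$, where $i'$ ranges over the block of length $3^{\nu(j)}$ containing $i$.
* $z_m$ is the iterated median of all readouts on the last link.
* $x_{(1,i)}=\max\{z_{m+1},\,1\wedge L_mf\}$.

In the first rule $p_j+i'<p_{j+1}+i$, so each input is determined before its slot begins. Inputs on link $1$ never occur in (11). Hence the readouts of stage $m$, and $z_m$, are defined by a finite recursion within that stage.

Finally, on each slot put
$$b=1+\sum_{e\text{ in the slot}}\varepsilon_{k(e)}x_e,$$
and put $b=1$ at all other times. Then $b$ is progressive and $1\le b\le8/7$. Let $\xi=z_{m_0}$.

### 5.3 The modulus of continuity

We claim that a readout of level $k$ in stage $m$ has Lipschitz constant at most $L_m64^k$.

The function $\sqrt{R_e}$ is $2\sqrt{n_k/\tau_m}$-Lipschitz, so $R_e\wedge4$ is $(L_m8^k/6)$-Lipschitz. Replacing $R_e$ by $R_e\wedge4$ does not change (11). By induction over the slots, an input of level $k'$ occurring in (11) is $L_m64^{k'+1}$-Lipschitz. Therefore
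$$\operatorname{Lip}(y_e)\le3\cdot8^k\Big(\frac{L_m8^k}6+64L_m\sum_{k'\le k-3}8^{k'}\Big)\le\Big(\frac12+\frac37\Big)L_m64^k .$$
This proves the claim. In particular, $\xi$ is Lipschitz.

By (9), every input of level $k$ in stage $m$, including those on link $1$, is $1/r_k$-Lipschitz, where
$$r_k:=\frac{64^{-k}}{256L_m}\ \ge\ 9\cdot64^{-k}\sqrt{\psi(3\varepsilon_k)}=\rho^{-1}(3\varepsilon_k).$$
For $s$ in stage $m$ and $h=\|\omega-\omega'\|_s$, it follows that
$$|b_s(\omega)-b_s(\omega')|\le\sum_{N_m<k\le N_{m+1}}\varepsilon_k\min(1,h/r_k).$$
By concavity, each term is at most $\frac13\rho(r_k)\min(1,h/r_k)\le\rho(h)/3$. The terms with $r_k\ge h$ form a geometric progression with ratio $8$, and the others form one with ratio $1/8$. So the sum is at most $2\cdot\frac87\cdot\frac13\rho(h)\le\rho(h)$.

### 5.4 Reliability of the transmission

**Lemma 8.** *Let $X$ be continuous, equal to $\omega$ on $[0,t_0]$, and a martingale afterwards with $d\langle X\rangle=a\,ds$. Let $0\le\delta\le\frac14$ and $\bar b=b(X)-\delta$.*

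*(i) If $f(\omega)=0$, $\delta>0$ and $a\le\bar b$, then $E\xi(X)\le\frac14$.*

*(ii) Suppose that for some $m\ge m_0$ we have $L_mf(\omega)\ge1$, $\delta\le\varepsilon_{N_{m+1}}/12$, and $a=\bar b$ from the start of stage $m$ on. Then $E\xi(X)\ge\frac34$.*

*Proof.* In case (i) we consider all stages, and call $e$ *faulty* if $R_e>\bar b+\varepsilon_{k(e)}/4$. In case (ii) we consider stages $m,\dots,m_0$, and call $e$ *faulty* if $R_e<\bar b-\varepsilon_{k(e)}/4$. Put $z=0$ in case (i) and $z=1$ in case (ii).

*Step 1: nonfaulty transmissions.* Let $e$ be nonfaulty, of level $k$. In case (i), the argument of $\chi$ in (11) is at most
$$x_e+\sum_{l\ge3}8^{-l}+\frac14-\frac\delta{\varepsilon_k}\le x_e+\frac13-\frac\delta{\varepsilon_k}.$$
In case (ii) it is at least $x_e-\frac14-\frac1{12}=x_e-\frac13$. So in both cases
$$x_e=z\ \Longrightarrow\ y_e=z.\tag{12}$$
In case (i) we also get $y_e=0$ whenever $\varepsilon_k\le\delta$, whatever the input.

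*Step 2: faults are rare.* We show that for every set $S$ of transmissions in one stage,
$$\Pr(\text{all }e\in S\text{ are faulty})\le e^{-7|S|}.\tag{13}$$
By successive conditioning, it suffices to treat one slot, conditionally on the past. Then $\bar b$ is a constant, and we may index $S$ by levels. Put
$$H=\sum_{k\in S}\sqrt{n_k}\,(R_k/\bar b-1).$$
We have $\sqrt{n_k}\,\varepsilon_k=80$ and $\bar b\le2$. So if all of $S$ is faulty, then $H\ge10|S|$ in case (i) and $-H\ge10|S|$ in case (ii).

First suppose that $a=\bar b$ on the slot. The partitions are nested. Expanding white noise in an orthonormal basis adapted to the corresponding spaces of step functions gives
$$R_k/\bar b=n_k^{-1}\sum_{l\le n_k}G_l^2,$$
with independent standard normal variables $G_l$. Hence $H=\sum_lc_l(G_l^2-1)$, where
$$c_l=\sum_{k\in S:\,n_k\ge l}n_k^{-1/2}\le\frac14,\qquad\sum_lc_l^2=\sum_{k,k'\in S}8^{-|k-k'|}\le\frac97|S| .$$
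Since $Ee^{c(G_l^2-1)}\le e^{2c^2}$ for $|c|\le\frac14$, we get $Ee^{\pm H}\le e^{3|S|}$.

Now suppose only that $a\le\bar b$. On the slot, add $\int\sqrt{\bar b-a}\,dW'$ to $X$, where $W'$ is an independent Brownian motion. The sum has variance density $\bar b$, and its conditional mean given the original probability space is $X$. Since $e^H$ is a convex function of the path on the slot, Jensen's inequality gives $Ee^H\le e^{3|S|}$ again. Markov's inequality now proves (13) in both cases.

*Step 3: error correction.* This step adapts the analysis in [LS]. A *box of order $l$* is the product of a set of links $\{n4^l+1,\dots,(n+1)4^l\}$ with a block of length $3^l$. Its *value* is the iterated median of the readouts on its last link. A box of order $l+1$ splits into three rows, each consisting of four consecutive boxes of order $l$.

Call a box of order $0$ *bad* if its transmission is faulty. Call a box of order $l+1$ *bad* if at least two of its rows contain a bad box of order $l$.

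*Claim.* If a box is not bad, and all nonfaulty transmissions on its first link have readout $z$, then its value is $z$.

This is clear for order $0$. For order $l+1$, consider a row with no bad box. Its first box has value $z$ by induction. The last link $j$ of that box has $\nu(j)=l$, so all inputs on the first link of the second box equal $z$. By (12) and induction, the second box has value $z$. The same argument applies to the third and fourth boxes. At least two rows have no bad box, so the median of the values of the three final boxes is $z$. This proves the claim.

By induction, a box of order $l$ has a deterministic family of at most $w_l$ subsets, each of size $2^l$, such that one of them is entirely faulty whenever the box is bad. Here $w_0=1$ and $w_{l+1}=3(4w_l)^2$, so $48w_l=48^{2^l}$.

Stage $n$ is a box of order $n$ with value $z_n$. By (13) it is bad with probability at most $(48e^{-7})^{2^n}\le20^{-2^n}$. So with probability at least $\frac34$, none of the stages considered is bad. We work on this event.

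*Step 4: conclusion.* In case (i), take $n\ge m_0$ with $\varepsilon_{N_{n+1}}\le\delta$. Step 1 and the claim give $z_n=0$. Since $f=0$, the inputs on link $1$ of stage $n-1$ vanish, so $z_{n-1}=0$. Continuing in this way gives $\xi=0$.

In case (ii), the inputs on link $1$ of stage $m$ equal $1$. In the same way we get $z_m=\dots=z_{m_0}=1$, so $\xi=1$. ∎

### 5.5 Completion of the proof

**Parts (a) and (c).** Let $D=\{b\}$. If $f(\omega)>0$, Lemma 8(ii) with $\delta=0$ gives $E^Q\xi\ge\frac34$ for all $Q\in\mathcal Q(t_0,\omega)$.

Now let $f(\omega)=0$. Since $\{f>0\}$ is dense, Lemma 5 gives some $Q_1\in\mathcal Q(t_0,\omega)$ with $E^{Q_1}\xi\ge\frac34$. On the other hand, $0$-solutions for $\{b-\delta\}$ exist and are $\delta$-solutions for $\{b\}$. Letting $\delta\to0$, Lemmas 8(i) and 5 give some $Q_0\in\mathcal Q(t_0,\omega)$ with $E^{Q_0}\xi\le\frac14$. This proves (c).

It also shows that $\overline{\mathcal E}_{t_0}(-\xi)\ge-\frac14$ on $\{f=0\}$, while $\overline{\mathcal E}_{t_0}(-\xi)\le-\frac34$ on the dense set $\{f>0\}$. This proves (a).

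**Part (b).** Let $D=[\frac12,b]$. Conditions (H$_\rho$), (I) and (1) hold, and the constant control $\frac34$ is always admissible. So Nutz's standing assumption holds.

Every admissible control satisfies $\alpha\le b-\delta$ for some $\delta>0$. By Lemma 8(i),
$$\mathcal E_{t_0}(\xi)\le\tfrac14\quad\text{on }\{f=0\}.\tag{14}$$
On this set $\overline{\mathcal E}_{t_0}(\xi)\ge E^{Q_1}\xi\ge\frac34$, so the two value functions differ.

If $f(\omega)>0$, choose $m$ and $\delta>0$ as in Lemma 8(ii). Use the control $\frac34$ before stage $m$, and $b(X)-\delta$ from then on. This control is defined successively on finitely many slots, so it is adapted to $W$. It takes values in $\operatorname{Int}^\delta D$. Hence
$$\mathcal E_{t_0}(\xi)\ge\tfrac34\quad\text{on }\{f>0\}.\tag{15}$$

For $\alpha\in(\frac12,1)$, the law $P_\alpha$ of $\sqrt\alpha\,W$ belongs to $\mathcal P$. For any $V\in\mathbb L^1_T$, the map $\alpha\mapsto E^{P_\alpha}V$ is a uniform limit of continuous functions, so it is continuous. But for $V=\mathcal E_{t_0}(\xi)$, statements (10), (14) and (15) give
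$$E^{P_{3/4}}V\le\tfrac12,\qquad E^{P_\alpha}V\ge\tfrac34\quad(\alpha\ne\tfrac34).$$
Therefore $\mathcal E_{t_0}(\xi)\notin\mathbb L^1_T$. ∎

## 6. Ellipticity cannot be dropped

Theorem 1(b) fails for $\lambda=0$, even if $D$ is Lipschitz in the path and satisfies (I). Let $M_s=\max_{t_0\le u\le s}|\omega_u-\omega_{t_0}|$, and keep $f$ from Section 5.1. Put
$$D_s=[\tfrac12,1]\quad(s\le t_0),\qquad D_s=[1\wedge(M_s-f)^+,\,2]\quad(s>t_0).$$
Let $\xi=(1-M_T/h)^+$, where $h=1\wedge\frac{T-t_0}{16}$.

If $f>0$, use the variance $\delta$ until $M$ reaches $f$, and $\frac32$ afterwards. Letting $\delta\to0$ gives $\mathcal E_{t_0}(\xi)=1$.

If $f=0$, every admissible control satisfies $\alpha\ge\max(\delta,M\wedge1)$ for some $\delta>0$. By optional stopping, the expected time that $M$ spends in $[2^{-k-1}h,2^{-k}h)$ is at most $2^{1-k}h$. The expected time it spends in $[0,2^{-n}h)$ is at most $4^{-n}h^2/\delta$. So the expected time it spends below $h$ is at most $4h$, and $\Pr(M_T<h)\le\frac14$.

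Thus (14) and (15) hold. The argument above, using variance $\alpha$ up to $t_0$ and $\frac32$ afterwards, gives $\mathcal E_{t_0}(\xi)\notin\mathbb L^1_T$.

## References

[CN] D. Criens and L. Niemann, *Nonlinear continuous semimartingales*, Electron. J. Probab. 28 (2023). arXiv:2204.07823.

[H] Y. Han, *Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full Hölder regime*, arXiv:2611.07310 (2026).

[HMS] M. Hairer, J. C. Mattingly and M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).

[KS] A. Kulik and M. Scheutzow, *Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach*, Ann. Probab. 48 (2020). arXiv:1808.06050.

[LS] Y. H. Ling and J. Scarlett, *Simple coding techniques for many-hop relaying*, IEEE Trans. Inform. Theory 68 (2022). arXiv:2112.07120.

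[N] M. Nutz, *Random $G$-expectations*, Ann. Appl. Probab. 23 (2013), 1755–1777. arXiv:1009.2168.

[N2] M. Nutz, *A quasi-sure approach to the control of non-Markovian stochastic differential equations*, Electron. J. Probab. 17 (2012). arXiv:1106.3273.

[NvH] M. Nutz and R. van Handel, *Constructing sublinear expectations on path space*, Stochastic Process. Appl. 123 (2013). arXiv:1205.2415.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[SV] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
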